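# Clock-line photoassociation insensitive to the lattice depth at arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binding two trapped atoms into a dimer removes the zero-point energy of their relative motion. A free-to-bound clock transition therefore depends on the trap depth even at the magic wavelength. In ¹⁷¹Yb, this dependence has been cancelled to first order by detuning the lattice. We show theoretically that first order is the limit of that method, and that exciting the center-of-mass motion of the dimer overcomes it. For lattice depths close to the ratio 4:1:1, a single sideband is insensitive to the overall intensity through second order. For a compact dimer and a non-interacting initial pair in a deep lattice, we prove that weighted averages of sidebands cancel the shift and its derivatives with respect to all three depths to any prescribed order. Including the dimer size and the pair interaction of ¹⁷¹Yb, we estimate that the shift caused by a 10% intensity change drops from 40 Hz to about 0.04 Hz.

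---

Optical lattice clocks rely on a trap that shifts the ¹S₀ ground state ($|g\rangle$) and the ³P₀ clock state ($|e\rangle$) equally [1]. Extending this technique to molecules gives access to interatomic forces and to possible variations of mass ratios [2,3]. Bettermann *et al.* produced a $ge$ dimer of ¹⁷¹Yb, bound by $\epsilon_b=h\times292.1(2)$ kHz, directly from atom pairs on the clock line [4].

Such a transition has a shift that is absent for single atoms and for bound-to-bound lines. The initial pair carries two zero-point energies and the dimer only one [5,6]. The difference grows as the square root of the intensity, whereas a change in polarizability gives a linear shift. In Ref. [4], the two slopes were balanced by moving the lattice from 759.4 nm to 776.6 nm. This gives first-order insensitivity at one depth, much like the operational magic intensity of atomic clocks [7,8]. To our knowledge, no higher order has been proposed or reached for a free-to-bound line.

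Here, we remove the square-root term by transferring the missing zero-point energy to the center-of-mass motion of the dimer. First, we show that no wavelength cancels the curvature of the carrier. We then identify a sideband and a lattice geometry for which the curvature vanishes. Next, we construct averages of sidebands that are insensitive to each lattice depth at arbitrary order. Finally, we estimate the corrections for ¹⁷¹Yb. Weighted averages of transitions are an established way to cancel blackbody, Zeeman and quadrupole shifts [9–11], also within one Ramsey sequence [12]. Modified Ramsey interrogation has also been used against motional shifts in ion clocks [13]. We borrow the averaging idea and apply it to the motional states of a dimer. Our results are analytical, and all experimental inputs are taken from the literature.

We consider a cubic lattice with the potential $-E_\mathrm{rec}\sum_i s_i\cos^2(kx_i)$ for a $|g\rangle$ atom of mass $m$. Here, $E_\mathrm{rec}=\hbar^2k^2/2m$ equals $h\times2.02$ kHz at the magic wavelength. We first treat the initial atoms as non-interacting, which is well motivated by $a_{gg}=-2.8(3.6)\,a_0$ [14]. We treat the dimer as a point of mass $2m$ with polarizability $2\rho\alpha_g$. The wavelength sets $\rho$, and $\rho=1$ is the magic condition.

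Let $\mathcal E_n(s)$ be the mean energy of band $n$ of $-\partial_x^2+s\sin^2x$. The transition from two ground-band atoms to a dimer in the bands $(N_x,N_y,N_z)$ is shifted from its free-space energy by

$$
\Delta=E_\mathrm{rec}\sum_i D_{N_i}(s_i),\qquad
D_N(s)=\tfrac12\mathcal E_N(4\rho s)-2\mathcal E_0(s)-2(\rho-1)s. \tag{1}
$$

The factors $1/2$ and $4\rho$ arise because the dimer has half the recoil energy and $2\rho$ times the potential of an atom. In a deep lattice, with $w=2N+1$,

$$
D_N(s)=-2(\rho-1)s+(w\sqrt\rho-2)\sqrt s+\frac{7-w^2}{16}+O(s^{-1/2}). \tag{2}
$$

Requiring $D_N'(s)=0$ forces $\rho-1=O(s^{-1/2})$ and leaves the curvature

$$
s^2D_N''(s)=-\tfrac14(2N-1)\sqrt s+O(1). \tag{3}
$$

Since $2N-1$ is odd, no single line is second-order insensitive to an individual depth. If all depths are instead scaled by a common intensity factor $I$, the curvature at the first-order point is

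$$
\partial_I^2\Delta=-\frac{E_\mathrm{rec}}4\sum_i(2N_i-1)\sqrt{s_i}+O(E_\mathrm{rec}). \tag{4}
$$

This is nonzero for the carrier in any geometry, and for any line in an isotropic lattice. For the carrier at $s_i=30$, as used in Ref. [4], Eq. (4) gives a residual shift of about $h\times4\,\mathrm{kHz}\times(I-1)^2$. This is 40 Hz for a 10% change, and it increases in deeper lattices.

The sum in Eq. (4) can vanish for a sideband in an anisotropic lattice. In a harmonic trap at $\rho=1$, the shift is $\hbar\sum_i(N_i-\tfrac12)\omega_i$. For the line $(1,0,0)$, it is zero at every intensity if

$$
\omega_x=\omega_y+\omega_z. \tag{5}
$$

In the lattice, we take $s_y=s_z=s$. For every sufficiently large $s$, the first and second derivatives with respect to $I$ then vanish exactly at a point (Sec. C of the Supplemental Material)

$$
s_x=4s+\frac{81}{32}+O(s^{-1/2}),\qquad \rho=1+\frac{9}{512\,s^{3/2}}+O(s^{-2}). \tag{6}
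$$

The operating wavelength is thus essentially the magic one and no longer has to follow the depth. For $s=49$, we obtain $s_x\approx200$ and a residual shift of $-h\times13\,\mathrm{Hz}\times(I-1)^3$.

With a single wavelength, this line remains linearly sensitive to the ratio of the depths, by $h\times14$ kHz per unit fractional change of $s_x$. This sensitivity can be removed by giving each axis its own first-order wavelength. The curvature in $I$ still vanishes at a depth $s_x=4s+O(\sqrt s)$. The line then keeps the first-order insensitivity to each depth of the scheme in Ref. [4] and gains one order for their common mode.

To go beyond first order in each depth separately, Eq. (3) shows that several lines must be combined. We assign weights $f_0,\dots,f_K$ with sum one to the dimer bands along an axis and define

$$
F(s)=\sum_{N=0}^Kf_ND_N(s). \tag{7}
$$

Our central result is that, at $\rho=1$, the following statements hold for every $K\ge1$ (Sec. D).

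**(i)** Exactly one set of depth-independent weights gives $F(s)=O(s^{(1-K)/2})$. The same bound then holds for $s^lF^{(l)}(s)$ for each $l$.

**(ii)** For every sufficiently large $s_0$, exactly one set of weights gives $F(s_0)=F'(s_0)=\dots=F^{(K-1)}(s_0)=0$. These weights differ from those in (i) by $O(s_0^{-1/2})$.

In three dimensions, the $N$th sideband along each axis receives that axis's weight $f_N$, and the carrier receives the remaining weight. The averaged shift is then $\bar\Delta=E_\mathrm{rec}\sum_iF_i(s_i)$. With $K=n+1$, statement (ii) makes $\bar\Delta$ and all its partial derivatives through order $n$ vanish, for any ratio of the depths. The average then equals the free-space frequency of the transition.

If a constant offset is acceptable, there is a particularly simple choice. The weights $(f_0,f_1,f_2)=(2/3,1/6,1/6)$ leave no weight on the carrier. They describe the plain mean of the first and second sidebands along the three axes, for which

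$$
\frac{\bar\Delta}{E_\mathrm{rec}}=\frac18-\sum_i\left[\frac{3}{512\,s_i}+\frac{45}{4096\,s_i^{3/2}}+O(s_i^{-2})\right]. \tag{8}
$$

The terms in $\sqrt{s_i}$ and $1/\sqrt{s_i}$ have both cancelled, without any tuning. At $s_i=49$, the entire depth-dependent part of Eq. (8) is about 1 Hz, while the carrier at the same wavelength is shifted by 40 kHz.

The average can be formed from separately measured line centroids, provided that all lines sample the same distribution of depths. It can also be accumulated in one Ramsey sequence (Sec. E), which removes inhomogeneous dephasing as well. The pulses must then be strong enough to cover the spread of each individual line. This is the main practical cost. At $s=49$, the first and second sidebands have only 0.25 and 0.04 times the carrier Rabi frequency.

Finally, we include the size of the ¹⁷¹Yb dimer and the interaction of the initial pair (Sec. F). These effects displace the operating points slightly and set the attainable gain. For the single line at $s=49$, we estimate a shift of at most about 0.04 Hz for a common intensity change of 10%. For the six-line mean, we estimate at most about 0.5 Hz when the three depths change independently by up to 10%. The latter value is limited by the pair interaction, which does not separate into one term per axis. These two numbers are perturbative estimates. The cancellation of all partial derivatives to arbitrary order is proved for the model of Eq. (1).

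In conclusion, the first-order limit of free-to-bound clock spectroscopy is a consequence of leaving the dimer in its motional ground state. One sideband reaches second order in the overall intensity, and averages of sidebands reach any order in each depth. For ¹⁷¹Yb, we expect the residual depth dependence to fall by about three orders of magnitude for common intensity changes and by nearly two for independent ones. Condition (5) also applies to an elliptical optical tweezer, where the optics fix the frequency ratios.

---

[1] A. D. Ludlow, M. M. Boyd, J. Ye, E. Peik, and P. O. Schmidt, Rev. Mod. Phys. **87**, 637 (2015).

[2] M. Borkowski, Phys. Rev. Lett. **120**, 083202 (2018).

[3] S. S. Kondov *et al.*, Nat. Phys. **15**, 1118 (2019).

[4] O. Bettermann, N. Darkwah Oppong, G. Pasqualetti, L. Riegger, I. Bloch, and S. Fölling, arXiv:2003.10599.

[5] P. Naidon and P. S. Julienne, Phys. Rev. A **74**, 062713 (2006).

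[6] A. Ciamei, A. Bayerle, C.-C. Chen, B. Pasquiou, and F. Schreck, Phys. Rev. A **96**, 013406 (2017).

[7] H. Katori, V. D. Ovsiannikov, S. I. Marmo, and V. G. Palchikov, Phys. Rev. A **91**, 052503 (2015).

[8] I. Ushijima, M. Takamoto, and H. Katori, Phys. Rev. Lett. **121**, 263202 (2018).

[9] V. I. Yudin *et al.*, Phys. Rev. Lett. **107**, 030801 (2011).

[10] M. D. Barrett, New J. Phys. **17**, 053024 (2015).

[11] S. Schiller and V. I. Korobov, arXiv:1807.00187.

[12] R. Kaewuam *et al.*, Phys. Rev. Lett. **124**, 083202 (2020).

[13] M. Lide, W. Hardin, and C. Sanner, arXiv:2609.26775.

[14] M. Kitagawa *et al.*, Phys. Rev. A **77**, 012719 (2008).

[15] *NIST Digital Library of Mathematical Functions*, Eqs. (28.8.1) and (28.8.2).

[16] J. Sjöstrand, Asymptotic Anal. **6**, 29 (1992); L. Charles and S. Vũ Ngọc, Duke Math. J. **143**, 463 (2008).

[17] M. Bousquet-Mélou and A. Elvey Price, J. Combin. Theory A **172**, 105183 (2020), Theorem 1.2.

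[18] B. Gao, Phys. Rev. A **58**, 4222 (1998); V. V. Flambaum, G. F. Gribakin, and C. Harabati, Phys. Rev. A **59**, 1998 (1999).

[19] S. G. Porsev, M. S. Safronova, A. Derevianko, and C. W. Clark, Phys. Rev. A **89**, 012711 (2014).

---

# Supplemental Material

### A. Band energies in a deep lattice

Both edges of band $n$, and hence its mean energy, have the asymptotic expansion [15]

$$
\mathcal E_n(s)\sim\sum_{j\ge1}p_j(w)\,s^{\gamma_j},\qquad \gamma_j=1-\frac j2,\quad w=2n+1, \tag{S.1}
$$

where

$$
\begin{aligned}
&p_1=w,\qquad p_2=-\frac{w^2+1}{8},\qquad p_3=-\frac{w^3+3w}{64},\qquad p_4=-\frac{5w^4+34w^2+9}{2^{10}},\\
&p_5=-\frac{33w^5+410w^3+405w}{2^{14}},\qquad p_6=-\frac{63w^6+1260w^4+2943w^2+486}{2^{16}}.
\end{aligned}
$$

We need to differentiate Eq. (S.1) term by term, which is justified as follows. At fixed quasimomentum and large $s$, the $n$th eigenvalue is simple and has a gap of order $\sqrt s$. The operator $\sin^2x$ has norm one. The eigenvalue is therefore analytic in the complex disk $|s'-s|\le1$ and changes there by at most one. By Cauchy's estimate, each derivative of $\mathcal E_n$ is bounded as $s\to\infty$.

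The remainder $r_J$ after $J$ terms is $O(s^{(1-J)/2})$ and also has bounded derivatives. On a unit interval, the interpolation inequality

$$
\|r_J^{(l)}\|_\infty\le c_l\left(\|r_J\|_\infty+\|r_J\|_\infty^{1/2}\|r_J^{(2l)}\|_\infty^{1/2}\right)
$$

gives $r_J^{(l)}=O(s^{(1-J)/4})$. Since $J$ is arbitrary, the differentiated series is the asymptotic expansion of $\mathcal E_n^{(l)}$.

Inserting Eq. (S.1) into Eq. (1) gives Eq. (2). At $\rho=1$,

$$
D_N(s)\sim\sum_{j\ge1}d_j(N)\,s^{\gamma_j},\qquad d_j(N)=2^{1-j}p_j(2N+1)-2p_j(1). \tag{S.2}
$$

TABLE S1. Coefficients of Eq. (S.2).

| $N$ | $d_1$ | $8d_2$ | $64d_3$ | $512d_4$ | $2^{14}d_5$ |
|---|---|---|---|---|---|
| 0 | −1 | 3 | 7 | 45 | 1643 |
| 1 | 1 | −1 | −1 | 3 | 427 |
| 2 | 3 | −9 | −27 | −201 | −8079 |
| 3 | 5 | −21 | −83 | −807 | −41935 |

Equation (8) follows by averaging the first three rows with weights $(2/3,1/6,1/6)$. The mean band energy is the appropriate one for pairs localized on a site. At $s=49$, the width of the atomic ground band is below 0.3 Hz [15], so small site-to-site offsets ensure localization.

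### B. Degree of the expansion coefficients

The result at arbitrary order requires that $p_j$ have degree exactly $j$ for all $j$.

The operator $-s^{-1}\partial_x^2+\sin^2x$ is semiclassical, with effective Planck constant $s^{-1/2}$. By the quantum Birkhoff normal form [16], its low eigenvalues have an expansion

$$
\frac{\mathcal E_n}{s}\sim\sum_{k,l\ge0}c_{kl}\,y^ks^{-l/2},\qquad y=\frac{w}{\sqrt s}.
$$

The part $u(y)=\sum_kc_{k0}y^k$ is the classical energy as a function of the action. Thus $p_j$ is a polynomial of degree at most $j$, and its coefficient of $w^j$ is $c_{j0}$.

To find $u(y)$, we substitute $\sin x=\sqrt u\sin\varphi$ in the action integral:

$$
y=\frac1\pi\oint\sqrt{u-\sin^2x}\,dx
=\frac{4u}\pi\int_0^{\pi/2}\frac{\cos^2\varphi\,d\varphi}{\sqrt{1-u\sin^2\varphi}}
=16\sum_{l\ge0}\frac{1}{l+1}\binom{2l}{l}^2\Big(\frac u{16}\Big)^{l+1}. \tag{S.3}
$$

The inverse of this series is known from combinatorics. Let $Z(t)$ be the power series without constant term that satisfies $t=\sum_{l\ge0}\frac1{l+1}\binom{2l}{l}^2Z^{l+1}$. Bousquet-Mélou and Elvey Price proved [17] that

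$$
Z(t)=t-2t^2-4\sum_{n\ge1}g_nt^{n+2},
$$

where $g_n=1,5,33,\dots$ counts the rooted planar Eulerian orientations with $n$ edges. Every $g_n$ is positive, since one vertex with $n$ loops provides an example.

From $u=16Z(y/16)$, we obtain $c_{10}=1$, $c_{20}=-1/8$ and

$$
c_{j0}=-\frac{4g_{j-2}}{16^{\,j-1}}\ne0\qquad(j\ge3). \tag{S.4}
$$

This proves $\deg p_j=j$. The values $-1/64$, $-5/2^{10}$ and $-33/2^{14}$ agree with the polynomials in Sec. A.

### C. Single lines

Let $\rho$ lie in a fixed compact interval of positive values. Equation (2) gives

$$
\begin{aligned}
sD_N'&=-2(\rho-1)s+\tfrac12(w\sqrt\rho-2)\sqrt s+O(s^{-1/2}),\\
s^2D_N''&=-\tfrac14(w\sqrt\rho-2)\sqrt s+O(s^{-1/2}).
\end{aligned} \tag{S.5}
$$

The first expression vanishes only for $\rho-1=O(s^{-1/2})$. Inserting this into the second gives Eq. (3). Summing over the axes at fixed depth ratios gives Eq. (4) in the same way.

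For the line $(1,0,0)$ with depths $I\,(s_x,s,s)$, we write

$$
\Delta/E_\mathrm{rec}=LI+C\sqrt I+\mathrm{const}+R(I), \tag{S.6}
$$

with

$$
L=-2(\rho-1)(s_x+2s),\qquad C=(3\sqrt\rho-2)\sqrt{s_x}+2(\sqrt\rho-2)\sqrt s,\qquad R\sim\sum_{j\ge3}B_jI^{\gamma_j}.
$$

The first two derivatives at $I=1$ vanish if and only if

$$
C=4R''(1),\qquad L=-R'(1)-2R''(1). \tag{S.7}
$$

For large $s$, the pair $(L,C)\in[-1,1]^2$ smoothly parametrizes a neighborhood of $(\rho,s_x)=(1,4s)$. On this square, the gradients of $\rho$ and $\sqrt{s_x}$ are $O(s^{-1})$ and $O(1)$, respectively. The right-hand sides of Eq. (S.7) are therefore $O(s^{-1/2})$ and have gradients $O(s^{-1})$. They define a contraction of the square, so Eq. (S.7) has a unique solution in it.

At this solution, the third derivative is $R'''+\tfrac32R''$. Altogether,

$$
\begin{aligned}
C&\sim3B_3+8B_4+15B_5+24B_6+\dots,\\
-L&\sim B_3+3B_4+6B_5+10B_6+\dots,\\
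\partial_I^3\Delta/E_\mathrm{rec}&\sim\sum_{j\ge3}\gamma_j(\gamma_j-1)(\gamma_j-\tfrac12)B_j.
\end{aligned} \tag{S.8}
$$

Up to the negligible difference of $\rho$ from one, $B_j=d_j(1)s_x^{\gamma_j}+2d_j(0)s^{\gamma_j}$. The leading value $B_3=27/(128\sqrt s)$ gives Eq. (6).

For $s=49$, we have $(B_3,B_4,B_5,B_6)=(30.1,\,3.62,\,0.59,\,0.12)\times10^{-3}$. These give $C=0.131$ and $L=-0.046$, and hence $s_x=199.6$ and $\rho-1=8\times10^{-5}$. The third derivative is $-0.040\,E_\mathrm{rec}=-h\times80$ Hz, of which the last retained term is 5%.

If each axis has its own wavelength, the first line of Eq. (S.5) fixes a unique $\rho_i$ that depends continuously on $s_i$. Since $\rho$ varies linearly near the magic wavelength, the recoil energies differ by a relative amount $O(s^{-1/2})$. Equation (4) is therefore unchanged. Its right-hand side changes sign between $s_x=3s$ and $s_x=5s$, and its zero lies at $s_x=4s+O(\sqrt s)$.

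### D. Weighted averages of sidebands

We set $p_0=1$ and $x_j=\sum_Nf_Nd_j(N)$. By Eq. (S.2), the bound in statement (i) holds if and only if $x_1=\dots=x_K=0$. Together with the normalization, these conditions read

$$
\sum_{N=0}^Kf_N\,p_j(2N+1)=2^jp_j(1),\qquad j=0,\dots,K. \tag{S.9}
$$

By Sec. B, the polynomials $p_0,\dots,p_K$ form a basis of the polynomials of degree at most $K$. The matrix in Eq. (S.9) is thus an invertible triangular matrix times the Vandermonde matrix of the points $1,3,\dots,2K+1$. Hence there is a unique solution $f^\infty$. The bound on the derivatives follows from Sec. A, which proves statement (i).

TABLE S2. The first solutions of Eq. (S.9).

| $K$ | $(f_0,\dots,f_K)$ | Leading term of $F(s)$ |
|---|---|---|
| 1 | $(1,1)/2$ | $1/8$ |
| 2 | $(3,0,1)/4$ | $-3/(128\sqrt s)$ |
| 3 | $(7,-3,5,-1)/8$ | $27/(1024\,s)$ |

The same argument shows that $f\mapsto(x_1,\dots,x_K)$ is an affine bijection from the normalized weights to $\mathbb R^K$. For statement (ii), we use the unknowns $z_j=s_0^{\gamma_j}x_j$. The weights are affine in $z$, with $f-f^\infty=O(s_0^{-\gamma_K}|z|)$.

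With $\theta=s\,d/ds$, the required conditions are equivalent to $\theta^lF(s_0)=0$ for $l=0,\dots,K-1$. By Sec. A, they take the form

$$
\sum_{j=1}^K\gamma_j^{\,l}z_j+\sum_{N=0}^Kf_N\,\xi_{lN}=0,\qquad \xi_{lN}=O(s_0^{\gamma_{K+1}}), \tag{S.10}
$$

where $\xi_{lN}$ is independent of the weights. Since $\gamma_{K+1}-\gamma_K=-1/2$, this is a linear system

$$
\left[V+O(s_0^{-1/2})\right]z=O(s_0^{\gamma_{K+1}}),\qquad V_{lj}=\gamma_j^{\,l}. \tag{S.11}
$$

The Vandermonde matrix $V$ is invertible because the $\gamma_j$ are distinct. For large $s_0$, there is therefore a unique solution, and it satisfies $z=O(s_0^{\gamma_{K+1}})$. It follows that $f-f^\infty=O(s_0^{-1/2})$, which proves statement (ii).

In three dimensions, the lines that are unexcited along axis $i$ have total weight $1-\sum_{N\ge1}f_N=f_0$, where the $f_N$ are the weights of that axis. This gives $\bar\Delta=E_\mathrm{rec}\sum_iF_i(s_i)$, whose mixed derivatives vanish identically.

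### E. Ramsey sequence

Let $|G\rangle$ be the atom pair, and let $|\nu\rangle$ be the dimer state reached on line $\nu$, with weight $q_\nu$ in the average. A $\pi/2$ pulse creates a superposition of two branches, one in $|G\rangle$ and one in $|\nu\rangle$. A short resonant pulse $\pi_\nu$ exchanges $|G\rangle$ and $|\nu\rangle$ and leaves the other dimer states untouched.

Up to fixed phases, the sequence $\pi_{\nu'},\pi_\nu,\pi_{\nu'}$ maps the branches $(G,\nu)$ to $(G,\nu')$. The sequence $\pi_{\nu'},\pi_\nu$ maps them to $(\nu',G)$ and thereby reverses the sign with which phase accumulates. Any order of lines and signs can thus be realized.

We spend a dark time $|q_\nu|T$ on each line, with the sign of $q_\nu$. A final $\pi/2$ pulse then measures the phase

$$
\phi=\frac T\hbar\sum_\nu q_\nu\left(E_\nu-E_G-\hbar\omega_\nu\right)+\mathrm{const}, \tag{S.12}
$$

where $\omega_\nu$ are the phase-coherent laser frequencies. On every site, the lattice enters only through $T\bar\Delta/\hbar$. The total dark time is $T\sum_\nu|q_\nu|$, which equals $T$ for the six-line mean.

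A clock beam along axis $i$ couples to the center of mass through $e^{ik_cX_i}$. In the harmonic limit, the $N$th sideband has the relative Rabi frequency $\eta^N/\sqrt{N!}$. Here, $\eta^2=E_c/2\hbar\omega_i$, and $E_c=h\times3.49$ kHz is the atomic recoil energy of a clock photon. At $s=49$, we have $\omega/2\pi=28.3$ kHz and $\eta=0.25$.

### F. Dimer size and pair interaction

The following estimates use perturbation theory in $\hbar\omega_i/\epsilon_b\lesssim0.2$. With the reduced mass $\mu=m/2$, the decay length of the dimer is $\kappa^{-1}=\hbar/\sqrt{2\mu\epsilon_b}=269\,a_0$. For a van der Waals potential, the effective range is [18]

$$
r_e=2.918\,\bar a\left(1-\frac{2\bar a}{a}+\frac{2\bar a^2}{a^2}\right),\qquad \bar a=0.478\left(\frac{2\mu C_6}{\hbar^2}\right)^{1/4}. \tag{S.13}
$$

The coefficients $C_6=1932$ a.u. for $gg$ [14] and $2561$ a.u. for $ge$ [19] give $\bar a=75\,a_0$ and $80\,a_0$. We associate the dimer with the larger interorbital scattering length, $389\,a_0$ [4]. Its radial probability density is then approximately $2\kappa Ae^{-2\kappa r}$ at long range, with $A=(1-\kappa r_e)^{-1}\approx2.4$. This gives $\langle r^2\rangle\approx A/2\kappa^2$ and $\langle r^4\rangle\approx3A/2\kappa^4$.

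Along one axis, the two atoms together experience the potential $-\rho sE_\mathrm{rec}[1+\cos(2kX)\cos(kx)]$, where $X$ and $x$ are the center-of-mass and relative coordinates. To first order, $\cos(kx)$ is replaced by its mean $\Phi\approx1-k^2\langle r^2\rangle/6\approx1-3\times10^{-3}$. Equation (1) becomes

$$
D_N=\tfrac12\mathcal E_N(4\rho\Phi s)-2\mathcal E_0(s)-[\rho(1+\Phi)-2]s. \tag{S.14}
$$

The linear term now vanishes at $\rho=2/(1+\Phi)$, again independently of the depth. The accompanying change of $C$ is absorbed by a 0.6% change of $s_x$.

To second order, the relative confinement $W=\frac\mu2\sum_i\omega_i^2x_i^2$ lowers the dimer energy by an amount $W_2\propto I^2$. Excitations into the continuum cost at least $\epsilon_b$, so

$$
W_2\lesssim\frac{\langle W^2\rangle}{\epsilon_b}=\frac{A\hbar^4}{160\,\epsilon_b^3}\Big[2\sum_i\omega_i^4+\Big(\sum_i\omega_i^2\Big)^2\Big]. \tag{S.15}
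$$

The interaction energy of the initial pair, in the harmonic approximation, is

$$
U_0+U_1=\frac{2\pi\hbar^2}{\mu}\prod_i\sqrt{\frac{\mu\omega_i}{\pi\hbar}}\,\Big[a_{gg}+\frac{r_ea_{gg}^2}{2}\,\frac\mu\hbar\sum_i\omega_i\Big]. \tag{S.16}
$$

Its two terms scale as $I^{3/4}$ and $I^{5/4}$. Equation (S.13) gives $r_ea_{gg}^2/2\approx1.3\times10^6a_0^3$, so the second term matters although $a_{gg}$ is small. The total correction to $\Delta$ is $-U_0-U_1-W_2$.

TABLE S3. Corrections for ¹⁷¹Yb, in units of $h\times\mathrm{Hz}$.

| $(s_x,s_y,s_z)$ | $U_0$ | $U_1$ | $W_2$ |
|---|---|---|---|
| $(200,49,49)$ | −100(130) | 130 | ≲ 29 |
| $(49,49,49)$ | −70(90) | 67 | ≲ 6 |

For the single line, these terms are added to $R$ in Eq. (S.7). They move $s_x$ by a few percent, so the precise operating point has to be found experimentally. By Eq. (S.8), the three corrections enter the third derivative with factors of magnitude $3/64$, $15/64$ and $3$. Adding all magnitudes gives

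$$
|\partial_I^3\Delta|/h\lesssim(80+11+30+87)\,\mathrm{Hz}\approx210\,\mathrm{Hz}.
$$

A 10% change of $I$ then shifts the line by at most about 0.04 Hz.

For the six-line mean in the isotropic lattice, we give the first and second sidebands the weights $1/6-t$ and $1/6+t$. This adds $2t\sqrt s$ to the square-root term of each axis. As in Eq. (S.7), small adjustments of $t$ and $\rho$ cancel the first and the pure second derivative for each depth.

The mixed second derivatives remain. With respect to fractional depth changes, Eq. (S.16) contributes $-U_0/16-7U_1/48=-h\times5(6)$ Hz to each of them. Equation (S.15) contributes at most about $h\times2.4$ Hz. The three mixed terms then give at most about $3\times14\,\mathrm{Hz}\times(0.1)^2\approx0.4$ Hz for independent 10% changes. We quote 0.5 Hz to allow for third-order terms.

Atomic multipolar light shifts scale predominantly as $I$ and $\sqrt I$ [7] and are absorbed by the same adjustments. Hyperpolarizability and light shifts from the clock laser are not included in these estimates.
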